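\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\lra}{\leftrightarrow}

\title{The corner formula for the expected number of critical percolation
clusters meeting a segment or a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs, Igl\'oi and Cardy predicted that the expected number of critical
percolation clusters meeting a polygon of size $n$ is a linear term plus a
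universal multiple of $\log n$, given by an explicit function of the angles.
For a line segment in the full plane the predicted prefactor is
$\frac{5\sqrt3}{32\pi}$. Van den Berg and Conijn proved the upper bound
$\frac{2\sqrt3}{5\pi}$ for this prefactor, and established the analogous
prediction for a segment on the boundary of the half-plane.

For site percolation on the triangular lattice we show that the full-plane
prefactor equals $\frac{5\sqrt3}{32\pi}$. More generally, we prove the corner
formula for every finite straight-line graph with lattice vertices, in the
plane and in the half-plane. The main step is to compute the constant relating
outer boundaries of clusters to outer boundaries of Brownian loops.
\end{abstract}

\begin{center}
{\small {\it 2020 Mathematics Subject Classification.} 60K35 (60J67, 82B43).}
\end{center}

\section{Introduction}
\subsection{Background and statement of the main result}

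The expected number of critical percolation clusters meeting a polygonal curve
of size $n$ grows linearly in $n$, at a rate that depends on the lattice.
Kov\'acs, Igl\'oi and Cardy \cite{KIC12} predicted that the next term is a
universal multiple of $\log n$, to which a corner of angle $\theta$ contributes
\[
 b(\theta):=\frac{5\sqrt3}{96\pi}\Big(\frac{\theta}{\pi}-\frac{\pi}{\theta}\Big).
\]
Their non-rigorous derivation differentiates the Cardy--Peschel formula
\cite{CP88} for the $q$-state Potts model at $q=1$. A segment has two corners of
angle $2\pi$, which gives $2b(2\pi)=\frac{5\sqrt3}{32\pi}\approx0.086$. For a
segment on the boundary of a half-plane, Cardy \cite{C01} had predicted
$\frac{\sqrt3}{4\pi}$. Ansell, Frank and Kov\'acs \cite{AFK23} extended these
predictions to segments that reach a free boundary at an angle.

Van den Berg and Conijn \cite{BC16} proved Cardy's half-plane prediction for
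site percolation on the triangular lattice. For a segment in the full plane they
bounded the prefactor from above by
$\frac85\cdot\frac{\sqrt3}{4\pi}\approx0.221$. They left open its value, and
also the problem of finding any non-trivial lower bound. We know of no later
progress on these questions. Here we determine the prefactor, and prove the
general corner formula in both geometries.

Let $\TT=\ZZ+e^{i\pi/3}\ZZ$ and $\HP=\{\Im z>0\}$. Sites are open or closed
independently, with probability $1/2$ each. The model in $G=\CC$ uses all sites,
and the model in $G=\HP$ uses those with $\Im z\ge0$. We identify a site with
its closed hexagonal cell, and a cluster with the union of its cells. Clusters
are open unless stated otherwise, and $\lra$ denotes connection by a path of
open sites. For $S\subset\CC$, let $E_G(S)$ be the expected number of clusters
of the model in $G$ that meet $S$. Thus $E_G([1,n])$ is the quantity called
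$E_G(n)$ in \cite{BC16}.

A \emph{figure} $\Gamma$ is a finite union of segments (edges) with endpoints in
$\TT$ (vertices), any two of which meet at most in a common endpoint. The edges
need not have lattice directions. The $d$ edges at a vertex divide a small disc
around it into $d$ sectors, the \emph{corners} at that vertex. For
$\Gamma\subset\overline\HP$, the \emph{corners in $\HP$} are the sectors of
$\HP\setminus\Gamma$ at the vertices. Such a corner is \emph{mixed} if one of
its sides lies on $\RR\setminus\Gamma$. In sums over corners, $\theta$ is the
angle of the corner.

\begin{theorem}\label{thm:main}
\textup{(a)} With $a=\prob_\CC(1\not\lra(-\infty,0])-\frac12$,
\[
 E_\CC([1,n])=an+\frac{5\sqrt3}{32\pi}\log n+o(\log n).
\]
More precisely,
\begin{equation}\label{eq:increment}
 E_\CC([1,n])-E_\CC([1,n-1])=a+\frac{5\sqrt3}{32\pi}\cdot\frac1n+o\Big(\frac1n\Big).
\end{equation}
\textup{(b)} For every figure $\Gamma$ there is a constant $a_\CC(\Gamma)$ such that
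\[
 E_\CC(n\Gamma)=a_\CC(\Gamma)\,n+\Big(\sum_{\text{corners}}b(\theta)\Big)\log n+o(\log n).
\]
\textup{(c)} For every figure $\Gamma\subset\overline\HP$ there is a constant
$a_\HP(\Gamma)$ such that
\[
 E_\HP(n\Gamma)=a_\HP(\Gamma)\,n+\Big(\sum_{\text{corners in }\HP}b(\theta)
 +\frac{\sqrt3}{8\pi}\sum_{\text{mixed corners}}\frac\pi\theta\Big)\log n+o(\log n).
\]
\end{theorem}

Part (b) contains the formula of \cite{KIC12}. For example, the prefactor is
$-\frac{5\sqrt3}{36\pi}$ for the boundary of a rectangle. Part (c) confirms the
predictions of \cite{AFK23} for endpoints on a straight boundary. For
$\Gamma=[0,1]$ it returns the prefactor $\frac{\sqrt3}{4\pi}$ of \cite{BC16}.
The errors $o(\log n)$ are expected to be bounded, which we do not prove. We
treat only the triangular lattice.

\subsection{Some introductory computations}\label{sec:intro}

Let $J(S,S')$ be the expected number of full-plane clusters that meet both $S$
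and $S'$. Then
\begin{equation}\label{eq:incl}
 E_\CC(S\cup S')=E_\CC(S)+E_\CC(S')-J(S,S').
\end{equation}
For $z\in\TT\setminus\{0\}$ put $e(n)=E_\CC([0,nz])$ and
$J_n=J([-nz,0],[0,nz])$. The sequence $e(n)$ is subadditive, so $e(n)/n$ has a
limit $a_z$. By \eqref{eq:incl}, $e(n)=\frac12e(2n)+\frac12J_n$, and iteration
gives
\begin{equation}\label{eq:doubling}
 E_\CC([0,nz])=a_zn+\sum_{j\ge0}2^{-j-1}J_{2^jn}.
\end{equation}
A similar cancellation of the linear term is used in the simulations of
\cite{KIC12,AFK23}.

So we need to count clusters that meet two pieces of a figure near a common
vertex. Let $R$ be a closed ray from $0$, and let $S$ be a non-empty finite
union of other closed rays from $0$. Put $R_r=\{z\in R:|z|\ge r\}$ and
\begin{equation}\label{eq:Q}
 Q_{R,S}(r):=\EE_\CC\,\#\{\text{clusters that meet $S$ and $R$, but not $R_r$}\}.
\end{equation}
As in \cite{BC16}, we split the count according to scale. If
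$Q_{R,S}(2r)-Q_{R,S}(r)$ tends to $q\log2$, then summation and monotonicity give
$Q_{R,S}(r)=q\log r+o(\log r)$.

A cluster meets a ray if and only if its outer boundary does. By a theorem of
Werner \cite{W08}, the limiting intensity of outer boundaries of clusters is a
constant $c_*$ times the measure on outer boundaries of Brownian loops. This
allows us to compute $q/c_*$. Werner's theorem does not give $c_*$, and our main
task is to show that $c_*=\frac{5\sqrt3}{8\pi}$.

To do so we count the clusters that meet a fixed set, before and after running
an exploration path for a short time. The exploration leaves less room for
clusters in the interior, and the expected loss is proportional to $c_*$. It is
balanced by a gain of clusters touching the new boundary, and this gain can be
computed from known crossing formulas.

\section{Ingredients from the literature}

The first lemma is a standard consequence of the RSW and BK inequalities (see
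\cite{N08}), since distinct clusters contain disjoint open paths.

\begin{lemma}\label{lem:rsw}
There are $C,c>0$ with the following property. For $1\le r\le r'/2$, and for
percolation on any subset of $\TT$, the number $Z$ of clusters crossing a given
annulus with radii $r$ and $r'$ satisfies $\EE Z\le\EE Z^2\le C(r/r')^c$.
Consequently, for fixed $\varepsilon,L>0$, the number of clusters of diameter at
least $\varepsilon n$ meeting a given disc of radius $Ln$ has second moment
bounded in $n$.
\end{lemma}

Call $D$ a \emph{regular domain} if it is a Jordan domain on the sphere, bounded
by finitely many smooth arcs that meet at angles in $(0,\pi]$. Percolation in
$D$ with mesh $\delta$ takes place on the union $D_\delta$ of the cells of
$\delta\TT$ that meet $\overline D$. A cluster \emph{touches} a boundary arc if
it meets the corresponding arc of $\partial D_\delta$.

Let $I,I'$ be disjoint closed boundary arcs, with $I$ bounded. Map $D$
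conformally onto $\HP$ so that they become $[x_1,x_2]$ and $[x_3,x_4]$, with
$x_1<x_2<x_3<x_4$, and put
\[
 \xi=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)},\qquad
 w(\xi)=\frac{\sqrt3}{2\pi}\,\xi\cdot{}_3F_2\Big(1,1,\frac43;\frac53,2;\xi\Big).
\]
Let $N$ be the number of open clusters touching both arcs. The next theorem
combines Cardy's formula, Watts' formula and the formula of Hongler and Smirnov;
see also \cite[Section 2]{BC16}. Unbounded domains are covered by truncation and
Lemma \ref{lem:rsw}.

\begin{theorem}[\cite{S01,D06,HS11}]\label{thm:cross}
As $\delta\to0$,
\begin{align*}
 \prob(\text{$I$ and $I'$ are joined by an open path and by a closed path})&\to w(\xi),\\
 \EE N-\prob(N\ge1)&\to\frac{\sqrt3}{4\pi}\log\frac1{1-\xi}-\frac12w(\xi).
\end{align*}
\end{theorem}

We use this in the following form. Among the $N$ clusters, let $N_1$ count those
that do not touch a specified one of the two remaining arcs, and $N_2$ those
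that touch neither. Let $M$ be the number of clusters of either colour touching
$I$ and $I'$. These $M$ clusters are linearly ordered and alternate in colour,
and each remaining arc is touched by exactly the nearest one. Colour symmetry
therefore gives
\[
 2\EE N=\EE M,\qquad 2\EE N_k=\EE(M-k)_+,\qquad
 2\prob(N\ge1)=\prob(M\ge1)+\prob(M\ge2).
\]
Hence $\EE N_2=\EE N-\prob(N\ge1)$ and $\EE N_1=\EE N_2+\frac12\prob(M\ge2)$, so
\begin{equation}\label{eq:N12}
 \lim_{\delta\to0}\EE N_1=\frac{\sqrt3}{4\pi}\log\frac1{1-\xi}
 =\frac{\sqrt3}{4\pi}\int_{x_1}^{x_2}\!\!\int_{x_3}^{x_4}\frac{dy\,dx}{(y-x)^2},
 \qquad \lim_{\delta\to0}\EE N_2=O(\xi^2),
\end{equation}
where the last estimate is for $\xi\to0$.

The \emph{contour} of an open cluster is its outer boundary loop. Loops are
compared in the uniform distance modulo parametrization. Convergence of
collections of loops means that there are couplings in which, for every
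$\varepsilon>0$ and with probability tending to one, some one-to-one matching of
$\varepsilon$-close loops covers all loops of diameter above $\varepsilon$ in
$\{|z|<1/\varepsilon\}$. Under a boundary condition, clusters attached to an
open part of the boundary have no contour.

\begin{theorem}[Camia and Newman, \cite{CN06,CN07}]\label{thm:CN}
\textup{(i)} As $\delta\to0$, the contours on $\delta\TT$ converge to a
collection $\mathcal L$ whose law is invariant under translations and dilations.
The contours in a bounded Jordan domain with an open, or a closed, boundary
condition also converge, and these limits are conformally invariant.

\textup{(ii)} In the unit disc $\DD$, take the boundary condition closed on an
arc $I$ and open elsewhere. The exploration path and the contours converge
jointly to a pair $(\gamma,\mathcal L^I)$, where $\gamma$ is a chordal
$\mathrm{SLE}_6$ between the endpoints of $I$. Given $\gamma$, the collection
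$\mathcal L^I$ consists of independent copies of the limits in \textup{(i)} in
the components of $\DD\setminus\gamma$. The boundary condition is closed for the
components on the same side of $\gamma$ as $I$, and open for the others.
\end{theorem}

The proof in \cite{CN06} constructs the discrete and continuum loops in
parallel, which gives the matching. Part (ii) is the first step of that
construction, for the boundary condition under which all components have
monochromatic boundary.

Let $\nu(F)=\EE\,\#(\mathcal L\cap F)$ be the intensity of $\mathcal L$. It is
$\sigma$-finite by Lemma \ref{lem:rsw}. Let $\mu$ be the Brownian loop measure
of Lawler and Werner \cite{LW04}. A conformal map from $D$ onto $D'$ sends $\mu$
restricted to loops in $D$ to $\mu$ restricted to loops in $D'$. The
\emph{filling} of a loop is the complement of the unbounded component of its
complement. Call a measurable set of loops \emph{exterior} if membership depends
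only on the filling.

\begin{theorem}[Werner, \cite{W08}]\label{thm:W}
There is $c_*\in(0,\infty)$ such that $\nu(F)=c_*\mu(F)$ for every exterior set $F$.
\end{theorem}

Indeed, the two measures on outer boundaries satisfy conformal restriction for
simply connected domains, and this determines a measure on simple loops up to a
constant. See Proposition 3, Section 4 and the final section of \cite{W08}.

Finally, let $(K_t)_{t\le T}$ be a chordal Loewner chain with continuous driving
function $W$, so that $g_t:\HP\setminus K_t\to\HP$ solves
$\partial_tg_t=2/(g_t-W_t)$. Let $H\subset\HP$ be a simply connected domain with
$\HP\setminus H$ at positive distance from $K_T$. Let $h_t$ map
$g_t(H\setminus K_t)$ conformally onto $\HP$, with $h_t(W_t)$ finite. The
Schwarzian derivative $\Sch h=h'''/h'-\frac32(h''/h')^2$ of $h_t$ does not
depend on the choice of this map.

\begin{theorem}[\cite{LSW03,LW04}; see also {\cite[Chapters 4 and 5]{L05}}]\label{thm:LW}
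\textup{(i)} If the chain is generated by a simple curve, or if $\HP\setminus H$
is bounded, then
\[
 \mu(\ell\subset\HP,\ \ell\cap K_T\ne\emptyset,\ \ell\not\subset H)
 =-\frac13\int_0^T\Sch h_t(W_t)\,dt.
\]
\textup{(ii)} If $\HP\setminus H$ is bounded and $h_t(z)=z+o(1)$ at infinity, then
\[
 (\partial_th_t')(W_t)=\frac{h_t''(W_t)^2}{2h_t'(W_t)}-\frac43h_t'''(W_t).
\]
\end{theorem}

Part (i) is usually stated for simple curves. The second case follows by
approximating $W$ uniformly by smooth functions. The maps $g_t$ then converge
uniformly away from $K_T$, so the right side converges. A loop that meets
$\HP\setminus H$ and avoids $K_T$ eventually avoids the approximating curves.
Almost every loop that meets both sets surrounds a boundary point of
$\HP\setminus K_T$, and so eventually meets these curves. Hence the left side
converges, by dominated convergence.

\section{Proof of Theorem \ref{thm:main}}

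We start with two lemmas on limits of cluster counts. The first concerns the
full plane.

\begin{lemma}\label{lem:conv}
Let $F$ be a set of loops for which membership is determined by which of
finitely many given closed segments and rays the loop meets. Suppose that the
loops of $F$ meet a fixed bounded set and have diameter bounded below. Then the
expected number of contours on $\TT$ that belong to $rF$ tends to $\nu(F)<\infty$
as $r\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rsw} the counts are uniformly integrable, and the contours
leaving $\{|z|<Lr\}$ contribute $O(L^{-c})$. By Theorem \ref{thm:CN} it thus
suffices to show that $\nu(\partial F)=0$.

Let $\sigma$ be one of the segments or rays. It lies on a line $\{p=y\}$, with
$p$ a real linear form. By Lemma \ref{lem:rsw}, $\nu$-almost every loop avoids
the endpoints of $\sigma$. For each loop $\ell$, the continuous function
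$p\circ\ell$ has at most countably many local extreme values. By translation
invariance and Fubini's theorem, for $\nu$-almost every $\ell$ the number $y$ is
not one of them. If such a loop meets $\sigma$, then arbitrarily short pieces of
it cross $\sigma$, so all nearby loops meet $\sigma$. If it avoids $\sigma$, so
do all nearby loops.
\end{proof}

The second lemma concerns clusters that touch the boundary.

\begin{lemma}\label{lem:bdry}
Let $D'\subset D$ be regular domains, where $D'$ is one side of a crosscut of
$D$. Suppose that they coincide near a bounded closed boundary arc $I$, and put
$A=\overline{D\setminus D'}$. Let $\psi:D\to\HP$ and $\Phi:\psi(D')\to\HP$ be
conformal maps such that $\psi(I)=[u,v]$ and $\Phi([u,v])$ are bounded
intervals. As $\delta\to0$, the expected number of clusters in $D$ that touch
$I$, touch no other part of $\partial D$, and meet $A$ tends to
\begin{equation}\label{eq:V}
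 V=-\frac{\sqrt3}{8\pi}\log\frac{\Phi'(u)\Phi'(v)(v-u)^2}{(\Phi(v)-\Phi(u))^2}.
\end{equation}
\end{lemma}

\begin{proof}
The count is monotone in $A$, and $V$ is continuous under small displacements of
the crosscut. So we may replace ``meets $A$'' by ``meets the discrete crosscut
$\partial D'_\delta\setminus\partial D_\delta$''.

Divide $[u,v]$ into $m$ equal intervals, and let $I_1,\dots,I_m$ be the
corresponding subarcs of $I$. A cluster that touches the boundary only in $I$
has \emph{type} $(i,j)$ if its first contact lies in $I_i$ and its last in
$I_j$. The clusters of type $(i,j)$ in $D$ that avoid the crosscut are exactly
the clusters of type $(i,j)$ in $D'$. For $j\ge i+2$, the number of clusters of
type $(i,j)$ in either domain is a variable $N_1$ for the arcs $I_i,I_j$. By
\eqref{eq:N12}, the limiting contribution of this type is therefore
$\frac{\sqrt3}{4\pi}$ times the integral over $\psi(I_i)\times\psi(I_j)$ of
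\[
 \frac1{(y-x)^2}-\frac{\Phi'(x)\Phi'(y)}{(\Phi(y)-\Phi(x))^2}
 =-\partial_x\partial_yU(x,y),\qquad U(x,y):=\log\frac{\Phi(y)-\Phi(x)}{y-x}.
\]
By Schwarz reflection, $U$ is smooth on the whole square $[u,v]^2$.

Next consider $j\le i+1$. A cluster of such a type that meets the crosscut
contains a cluster of $D'$ that touches $I_i\cup I_j$ and the crosscut, and no
other part of $\partial D'$. The latter clusters are counted by a variable $N_2$
in $D'$ with cross-ratio $O(1/m)$. There are fewer than $2m$ such types, so by
\eqref{eq:N12} their total contribution is at most $O(1/m)$ in the limit.

Letting $\delta\to0$ and then $m\to\infty$, we obtain the limit
\[
 -\frac{\sqrt3}{4\pi}\iint_{u<x<y<v}\partial_x\partial_yU\,dx\,dy
 =-\frac{\sqrt3}{8\pi}\big(U(u,u)+U(v,v)-2U(u,v)\big)=V.\qedhere
\]
\end{proof}

\subsection{The constant in Werner's theorem}

\begin{proposition}\label{prop:c}
We have $c_*=\frac{5\sqrt3}{8\pi}$.
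\end{proposition}

The It\^o computation in Step 3 below is the one behind the restriction
martingales of Lawler, Schramm and Werner \cite{LSW03}. Here it is compared with
a count of clusters.

\begin{proof}
\emph{Step 1: intensities.} Transport the pair $(\gamma,\mathcal L^I)$ of
Theorem \ref{thm:CN} to $\HP$ by a M\"obius map that sends $I$ to $[-\infty,0]$.
Call the result $(\gamma,\mathcal M)$, with $\gamma$ running from $0$ to
$\infty$. A loop of $\mathcal M$ is \emph{inner} if it lies in $\HP$, and is a
\emph{boundary loop} otherwise. By a \emph{hull} we mean the compact set $A$ cut
off from $\overline\HP$ by a smooth crosscut that meets $\RR$ transversally at
two points of $(0,\infty)$. Let $h_A:\HP\setminus A\to\HP$ be the conformal map
with $h_A(z)=z+o(1)$ at infinity. We claim:
\begin{itemize}
\item[(P1)] For an exterior set $F$ of loops in $\HP$, the expected number of
inner loops in $F$ is $c_*\mu(F)$.
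\item[(P2)] Every boundary loop meets $[-\infty,0]$. The expected number of
boundary loops that meet a hull $A$ is $-\frac{\sqrt3}{8\pi}\log h_A'(0)$.
\end{itemize}
To prove this, work in $\DD$. The clusters that do not touch the boundary are
exactly the full-plane clusters in the interior of $\DD_\delta$. By dilation
invariance and $\sigma$-finiteness, $\nu(\max|\ell|=1)=0$. So the contours of
these clusters converge to the loops of $\mathcal L$ contained in the open disc.
All other contours belong to clusters that touch the boundary only in $I$, and
their limits meet $I$. Now (P1) follows from Theorem \ref{thm:W} and the
conformal invariance of $\mu$.

For the expectation in (P2), apply Lemma \ref{lem:bdry} in $\DD$ to hulls
slightly smaller and slightly larger than $A$. The two discrete counts are
uniformly integrable by Lemma \ref{lem:rsw}, and in the limit they bound the
number of boundary loops meeting $A$ from below and above. By continuity the
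expectation equals \eqref{eq:V}. That expression is M\"obius invariant, and for
$u\to-\infty$, $v=0$ and $\Phi=h_A$ it becomes $-\frac{\sqrt3}{8\pi}\log h_A'(0)$.

\smallskip
\emph{Step 2: counting in two ways.} Fix $A=\{z\in\overline\HP:|z-10|\le1\}$.
Let $X$ be the number of loops of $\mathcal M$ that meet $A$ and have diameter
greater than $1$. Let $F$ be the set of all loops in $\HP$ with these two
properties. It is exterior, because $A$ is connected and attached to $\RR$, and
it has finite mass by Lemma \ref{lem:rsw}. Every boundary loop that meets $A$
has diameter greater than $1$. Hence
\begin{equation}\label{eq:X0}
 \EE X=c_*\mu(F)-\frac{\sqrt3}{8\pi}\log h_A'(0)<\infty.
\end{equation}

Let $K_t$, $g_t$ and $W_t=\sqrt6B_t$ describe the Loewner chain of $\gamma$. Let
$\tau\le\frac12$ be the time at which $\gamma$ reaches the unit circle, and put
$h_t=h_{g_t(A)}$ for $t\le\tau$. Condition on $\gamma[0,\tau]$, and let
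$f(z)=g_\tau^{-1}(z+W_\tau)$. The rest of $\gamma$ is the image under $f$ of an
independent $\mathrm{SLE}_6$. By Theorem \ref{thm:CN}, the loops in the
components of $\HP\setminus\gamma$ outside $K_\tau$ therefore form the image
under $f$ of an independent copy $\mathcal M'$ of $\mathcal M$. The other loops
do not meet $A$.

Conformal maps between simply connected domains preserve fillings. So by (P1)
and the conformal invariance of $\mu$, the inner loops of $\mathcal M'$
contribute $c_*\mu(\ell\in F,\ \ell\cap K_\tau=\emptyset)$ to the conditional
mean of $X$. The image of a boundary loop of $\mathcal M'$ meets
$\overline{K_\tau}\cup[-\infty,0]$, so it has diameter greater than $1$ whenever
it meets $A$. Applying (P2) to the hull $g_\tau(A)-W_\tau$, we get
\begin{equation}\label{eq:Xtau}
 \EE\big[X\mid\gamma[0,\tau]\big]
 =c_*\mu(\ell\in F,\ \ell\cap K_\tau=\emptyset)-\frac{\sqrt3}{8\pi}\log h_\tau'(W_\tau).
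\end{equation}
Every loop in $\HP$ that meets both $A$ and $K_\tau$ belongs to $F$. By Theorem
\ref{thm:LW}(i), the mass of these loops is
\[
 \Delta:=-\frac13\int_0^\tau\Sch h_t(W_t)\,dt,
\]
and this mass is strictly positive. Taking expectations in \eqref{eq:Xtau} and
comparing with \eqref{eq:X0} gives
\begin{equation}\label{eq:balance}
 c_*\,\EE\Delta=-\frac{\sqrt3}{8\pi}\,\EE\big[\log h_\tau'(W_\tau)-\log h_0'(0)\big].
\end{equation}

\emph{Step 3: the drift.} By Theorem \ref{thm:LW}(ii) and It\^o's formula, with
all derivatives evaluated at $W_t$,
\begin{align*}
 d\log h_t'(W_t)&=\frac{h_t''}{h_t'}\,dW_t
 +\Big[\Big(3-\frac43\Big)\frac{h_t'''}{h_t'}
 +\Big(\frac12-3\Big)\Big(\frac{h_t''}{h_t'}\Big)^2\Big]dt\\
 &=\frac{h_t''}{h_t'}\,dW_t+\frac53\,\Sch h_t(W_t)\,dt.
\end{align*}
For $t\le\tau$ the set $K_t$ lies in the closed unit disc, so $|g_t(z)-z|\le3$
(see \cite[Section 3.4]{L05}). Thus $|W_t|\le4$ and $\Re g_t\ge6$ on $A$. By
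reflection, $h_t$ is univalent in the disc of radius $2$ around $W_t$. The
distortion theorem then bounds $h_t''/h_t'$ and $\Sch h_t$ at $W_t$ by absolute
constants. So the stochastic integral has mean zero, $0<\EE\Delta<\infty$, and
the expectation on the right of \eqref{eq:balance} equals $-5\,\EE\Delta$.
Dividing by $\EE\Delta$ completes the proof.
\end{proof}

\subsection{The contribution of one vertex}

\begin{proposition}\label{prop:Q}
Let $R$ and $S$ be as in \eqref{eq:Q}. Let $\alpha$ and $\beta$ be the angles
from $R$ to the first ray of $S$ in the counterclockwise and clockwise
directions. Then $Q_{R,S}(r)=q(\alpha,\beta)\log r+o(\log r)$, where
\begin{equation}\label{eq:q}
 q(\alpha,\beta)=\frac{5\sqrt3}{96\pi}
 \Big(\frac32+\frac\pi\alpha+\frac\pi\beta-\frac{\pi}{\alpha+\beta}\Big)
 =b(2\pi)+b(\alpha+\beta)-b(\alpha)-b(\beta).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be the set of loops that meet $S$ and $R_1$ but not $R_2$. These three
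sets are connected and unbounded. So $F$ is exterior, and
$Q_{R,S}(2r)-Q_{R,S}(r)$ is the expected number of contours in $rF$. By Lemma
\ref{lem:conv} and Theorem \ref{thm:W} it tends to $c_*\mu(F)$. As explained in
Section \ref{sec:intro}, it remains to show that
$c_*\mu(F)=q(\alpha,\beta)\log2$.

Since $\mu$ is rotation invariant, we may take $R=[0,\infty)$. Then $F$ consists
of the loops in $\CC\setminus[2,\infty)$ that meet $[1,2)$ and leave the sector
$\Sigma=\{-\beta<\arg z<\alpha\}$. Map $\CC\setminus[2,\infty)$ onto $\HP$ by
$\sqrt{z-2}$. For $0\le t\le\frac14$ put $s=2-4t$. The segment $[s,2]$ becomes
$K_t=[0,2i\sqrt t\,]$, a Loewner chain with $W\equiv0$ and
$g_t(\sqrt{z-2})=\sqrt{z-s}$. We apply Theorem \ref{thm:LW}(i), with $H$ the
image of $\Sigma\setminus[2,\infty)$.

Put $u=\pi/\alpha$ and $v=\pi/\beta$. The Schwarz--Christoffel map
\[
 \Psi(\zeta)=s\,(1-u\zeta)^{-1/u}(1+v\zeta)^{-1/v}
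\]
sends $\HP$ onto $\Sigma\setminus[s,\infty)$, and $0$ to $s$. So we may take for
$h_t$ the inverse of $\varphi=\sqrt{\Psi-s}$. From
\[
 \log\frac{\Psi(\zeta)}{s}=\frac{u+v}2\zeta^2+\frac{u^2-v^2}3\zeta^3
 +\frac{u^3+v^3}4\zeta^4+O(\zeta^5)
\]
we obtain $\varphi(\zeta)^2=\frac{s(u+v)}2\zeta^2\big(1+d_1\zeta+d_2\zeta^2+O(\zeta^3)\big)$, with
\[
 d_1=\frac23(u-v),\qquad d_2=\frac{u^2-uv+v^2}{2}+\frac{u+v}4.
\]
Therefore $\varphi'(0)^2=s(u+v)/2$ and
\[
 \Sch\varphi(0)=3d_2-\frac94d_1^2=\frac{u^2+uv+v^2}2+\frac34(u+v).
\]
The chain rule for the Schwarzian derivative gives
\[
 -\Sch h_t(0)=\frac{\Sch\varphi(0)}{\varphi'(0)^2}
 =\frac1s\Big(\frac32+u+v-\frac{uv}{u+v}\Big).
\]
Since $\int_0^{1/4}dt/(2-4t)=\frac14\log2$, we conclude that
\[
 \mu(F)=\frac{\log2}{12}\Big(\frac32+\frac\pi\alpha+\frac\pi\beta-\frac\pi{\alpha+\beta}\Big).
\]
Proposition \ref{prop:c} finishes the proof.
\end{proof}

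Now let a figure consist of a figure $\Gamma'$ and one further edge $e$. Near an
endpoint $v$ of $e$ that lies in $\Gamma'$, the sets $e$ and $\Gamma'$ coincide
with a ray $v+R^v$ and a union of rays $v+S^v$. Let $\alpha_v,\beta_v$ be the
corresponding angles. Summing over these endpoints, of which there are at most
two, we have
\begin{equation}\label{eq:J}
 J(n\Gamma',ne)=\sum_vQ_{R^v,S^v}(n)+O(1)
 =\sum_vq(\alpha_v,\beta_v)\log n+o(\log n).
\end{equation}
Indeed, for small $\varepsilon$, a set of diameter less than $\varepsilon$ that
meets both $e$ and $\Gamma'$ lies in a small neighbourhood of one such $v$. The
same holds if it meets both $v+R^v$ and $v+S^v$. So, after the lattice
translations by $nv$, both sides of the first equality count the same clusters
of diameter less than $\varepsilon n$. Larger clusters contribute $O(1)$ to
either side, by Lemma \ref{lem:rsw}.

\subsection{Proof of Theorem \ref{thm:main} (a)}

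Since $b(\pi)=0$, equation \eqref{eq:J} with $\alpha=\beta=\pi$ gives
$J_n=2b(2\pi)\log n+o(\log n)$. Inserting this in \eqref{eq:doubling}, we find
for every $z\in\TT\setminus\{0\}$ that
\begin{equation}\label{eq:edge}
 E_\CC([0,nz])=a_zn+\frac{5\sqrt3}{32\pi}\log n+o(\log n).
\end{equation}

It remains to prove \eqref{eq:increment}, which also identifies $a_1$. Following
\cite{BC16}, write
\begin{equation}\label{eq:pk}
 E_\CC([1,k])-E_\CC([1,k-1])=a+p_k,\qquad
 p_k:=\prob_\CC\big(k\not\lra[1,k-1],\ k\lra(-\infty,0]\big).
\end{equation}
By translation, $p_k=\prob_\CC(0\lra(-\infty,-1],\ 0\not\lra[1-k,-1])$, so $p_k$
decreases to $0$.

The sum $\sum_{k=n+1}^mp_k$ is the expected number of clusters that avoid
$[1,n]$ and meet both $(-\infty,1]$ and $[n,m]$. To such a cluster assign the
boundary of its complementary component containing $[1,n]$. This is a bijection
onto the interface loops that have the same three properties and have their
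closed side facing $[1,n]$. For any given lattice loop, the two ways of being an
interface are equally likely. So the sum equals the expected number of contours
with these three properties.

Translate by $-1$ and apply Lemma \ref{lem:conv}. Since $p_k\to0$, rounding has
no effect, and we find that
\[
 \phi(t):=\lim_{n\to\infty}\sum_{n<k\le tn}p_k
\]
exists and is finite for every $t>1$. The function $\phi$ is monotone and
satisfies $\phi(st)=\phi(s)+\phi(t)$. Thus $\phi(t)=\kappa\log t$ for some
$\kappa$, and $\sum_{k=2}^np_k=\kappa\log n+o(\log n)$. Comparing \eqref{eq:pk}
with \eqref{eq:edge} shows that $a_1=a$ and $\kappa=\frac{5\sqrt3}{32\pi}$.

Finally, monotonicity of $p_k$, applied to the sums over $(n,tn]$ and $(n/t,n]$,
gives
\[
 \frac{\kappa\log t}{t-1}\le\liminf_{n\to\infty}np_n
 \le\limsup_{n\to\infty}np_n\le\frac{\kappa\log t}{1-1/t}.
\]
Letting $t\downarrow1$ proves \eqref{eq:increment}.\qed

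\subsection{Proof of Theorem \ref{thm:main} (b)}

Write $B(\Gamma)$ for the sum of $b(\theta)$ over the corners of $\Gamma$. We
use induction on the number of edges. The case of one edge is \eqref{eq:edge}.

Let $\Gamma=\Gamma'\cup e$ as in \eqref{eq:J}. At each common vertex $v$, the
corner of $e$ of angle $2\pi$ and a corner of $\Gamma'$ of angle
$\alpha_v+\beta_v$ are replaced by two corners of angles $\alpha_v$ and
$\beta_v$. All other corners are unchanged. By \eqref{eq:q},
\[
 B(\Gamma)=B(\Gamma')+B(e)-\sum_vq(\alpha_v,\beta_v).
\]
The statement for $\Gamma$ now follows from \eqref{eq:incl}, \eqref{eq:J} and
the statements for $\Gamma'$ and $e$, with
$a_\CC(\Gamma)=a_\CC(\Gamma')+a_\CC(e)$.\qed

\subsection{Proof of Theorem \ref{thm:main} (c)}

We count separately the clusters that avoid $\RR$ and those that meet it.

\smallskip
\emph{Clusters that avoid $\RR$.} Those that meet $n\Gamma$ are the same in the
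half-plane and full-plane models. Choose an integer $L$ with
$\Gamma\subset\{|z|<L-1\}$, and let $\sigma=[-L,L]$. By Lemma \ref{lem:rsw}
their expected number is
\[
 E_\CC(n(\Gamma\cup\sigma))-E_\CC(n\sigma)+O(1).
\]
After subdividing $\sigma$, the set $\Gamma\cup\sigma$ is a figure. Its corners
are the corners of $\Gamma$ in $\HP$, the two ends of $\sigma$, and some corners
of angle $\pi$. By part (b), these clusters contribute a linear term plus
$\sum_{\text{corners in }\HP}b(\theta)\log n+o(\log n)$.

\smallskip
\emph{Clusters that meet $\RR$.} Let $x\le y$ be the leftmost and rightmost real
sites of such a cluster. The clusters with $y\in n\Gamma$ all meet $n\Gamma$. By
translation invariance, their expected number is a constant times
$\#(n\Gamma\cap\ZZ)$, which is linear in $n$ up to $O(1)$.

Among the remaining clusters that meet $n\Gamma$, those of diameter at least
$\varepsilon n$ contribute $O(1)$. For small $\varepsilon$, each of the others
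lies near $ns$ or $nt$, for some component $[s,t]$ of $\Gamma\cap\RR$ (possibly
$s=t$). Let $\theta_-$ and $\theta_+$ be the angles of the mixed corners to the
left of $s$ and to the right of $t$. Near these two points, a small cluster has
$y\notin n\Gamma$ and meets $n\Gamma$ exactly in the following disjoint cases:
\begin{itemize}
\item[(i)] $x\le nt<y$;
\item[(ii)] $nt<x$, and the cluster meets the edge bounding the corner $\theta_+$;
\item[(iii)] $y<ns$, and the cluster meets the edge bounding the corner $\theta_-$.
\end{itemize}
In (i) and (ii), translate $nt$ to $0$ and extend the edge to a ray. By Lemma
\ref{lem:rsw} we may replace the bound on the diameter by $y\le n$, at a cost of
$O(1)$. We then count the clusters with $r<y\le2r$ and let $r\to\infty$.

In case (i), by \eqref{eq:N12}, the expected number tends to
\[
 \frac{\sqrt3}{4\pi}\int_{-\infty}^0\int_1^2\frac{dy\,dx}{(y-x)^2}=\frac{\sqrt3}{4\pi}\log2.
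\]

In case (ii), put $\rho=\pi/\theta_+$. If $\rho=1$ there are no such clusters.
Otherwise, apply Lemma \ref{lem:bdry} with $D=\HP$, $D'=\{0<\arg z<\theta_+\}$,
$I=[u,v]\subset(0,\infty)$ and $\Phi(z)=z^\rho$. For fixed $v$ and $u\to0$, the
limit \eqref{eq:V} is
\[
 V(u,v)=\frac{\sqrt3}{8\pi}\Big((\rho-1)\log\frac vu-2\log\rho\Big)+o(1).
\]
The clusters with $x\ge ur$ and $r<y\le2r$ contribute $V(u,2)-V(u,1)$ in the
limit. Those with $0<x<ur$ and $y>r$ contribute $O(u^c)$, by Lemma
\ref{lem:rsw}. Letting $u\to0$, we see that the expected number in case (ii)
tends to $\frac{\sqrt3}{8\pi}(\rho-1)\log2$. Case (iii) is its mirror image.

Summing over dyadic scales, the component $[s,t]$ contributes to the prefactor
of $\log n$ the amount
\[
 \frac{\sqrt3}{4\pi}+\frac{\sqrt3}{8\pi}\Big(\frac\pi{\theta_+}-1\Big)
 +\frac{\sqrt3}{8\pi}\Big(\frac\pi{\theta_-}-1\Big)
 =\frac{\sqrt3}{8\pi}\Big(\frac\pi{\theta_+}+\frac\pi{\theta_-}\Big).
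\]
Every mixed corner belongs to exactly one component, so this proves (c).\qed

\end{document}
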